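\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Open Problem}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}

\title{A Simple Subcubic Combinatorial Algorithm\\ for Induced $4$-Cycle Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof that induced $4$-cycles can be detected in truly subcubic time by a deterministic, combinatorial algorithm. This was first shown by Abboud, Akmal, and Fischer [SODA 2026], whose algorithm takes $\tilde O(n^{17/6})$ time on $n$-vertex graphs. Ours takes $O(n^{11/4})$ time.

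The earlier algorithm splits the graph into levels of cliques, examines pairs, triples, and quadruples of cliques with geometric data structures, and combines several subroutines by casework on clique sizes. We delete one clique at a time and treat all cycles through it by a single procedure. The procedure rests on one fact: in a graph without induced $4$-cycles, the neighbors of any vertex define a laminar family on any clique. Hence, to complete a given path to an induced $4$-cycle, only two vertices of the clique need to be tried.
\end{abstract}

\section{Introduction}

Deciding whether a graph contains a fixed pattern as an induced subgraph is a basic algorithmic task, and its complexity is subtle already for patterns on four vertices. The four-vertex path can be detected in linear time~\cite{CPS85}. Apart from the $4$-cycle and its complement, every other four-vertex pattern is at least as hard to detect as a triangle~\cite{EHSS11}. A truly subcubic \emph{combinatorial} algorithm for such a pattern, meaning informally one that avoids fast matrix multiplication, would therefore yield one for Boolean matrix multiplication~\cite{VW18}.

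The $4$-cycle long resisted classification. Vassilevska Williams, Wang, Williams, and Yu~\cite{VWWY15} detected it in randomized $\tilde O(n^\omega)$ time, where $\omega$ is the matrix multiplication exponent, but no reduction from triangle detection was found. Abboud, Akmal, and Fischer~\cite{AAF26} then gave a deterministic, combinatorial algorithm running in $\tilde O(n^{17/6})$ time. To our knowledge, theirs has been the only proof of a truly subcubic combinatorial bound.

That proof is long. It computes a decomposition into logarithmically many levels of cliques, orders the edges between every two cliques, and shows that the orders on three cliques are correlated. It then uses orthogonal range searching to handle four cliques at once, and chooses among several subroutines according to the levels of the four vertices. This raises a question:
\begin{center}
\emph{How much of this structure is needed to beat cubic time?}
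\end{center}

\paragraph{Our Results.}
We show that it suffices to understand how a \emph{single} clique is attached to the rest of the graph.

\begin{theorem}\label{thm:main}
Induced $4$-cycles in $n$-vertex graphs can be detected in $O(n^{11/4})$ time by a deterministic, combinatorial algorithm.
\end{theorem}

Since $11/4<17/6$, this implies the main theorem of~\cite{AAF26}. The proof, in Sections~\ref{sec:prelim} to~\ref{sec:full}, is self-contained, and the algorithm uses only arrays, lists, and radix sort. Along the way we obtain a bound for sparse graphs.

\begin{theorem}\label{thm:sparse}
Induced $4$-cycles in graphs with $n$ vertices and $m$ edges can be detected in $O(n^2+nm)$ time by a deterministic, combinatorial algorithm.
\end{theorem}

\subsection{Related Work}

Several of our ideas come from~\cite{AAF26}. These are the win/win use of large cliques, the comparability of the neighborhoods of adjacent vertices inside a clique (Observation~\ref{obs:laminar}(a)), and the extraction of large common neighborhoods as new cliques. That paper also tests whether a clique completes a given path to an induced $4$-cycle, by comparing a degree with a codegree. Lemma~\ref{lem:two} replaces this test with one that needs no codegrees. Our contribution is the laminar structure behind that lemma, and its use twice in succession to find two vertices of a cycle (Lemma~\ref{lem:eliminate}).

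Gy\'arf\'as, Hubenko, and Solymosi~\cite{GHS02} proved that a graph with average degree $d$ and no induced $4$-cycle has a clique of size $\Omega(d^2/n)$. See~\cite{GS15,Hol19} for refinements and~\cite{AAF26} for an algorithmic version. Lemma~\ref{lem:dense} reproves this bound by a greedy variant of their independent set argument, which needs no exchange step.

Eschen, Ho\`ang, Spinrad, and Sritharan~\cite{EHSS11} recognize graphs with neither an induced $4$-cycle nor an induced diamond in $O(m^{2/3}n)$ time. They repeatedly certify and delete a large vertex set, and switch algorithms once the graph is sparse. We follow the same outline. For the induced $4$-cycle alone, \cite{VWWY15} gives a randomized combinatorial bound of $\tilde O(m^{11/7})$. This beats Theorem~\ref{thm:sparse} on very sparse graphs, but Theorem~\ref{thm:sparse} is deterministic. Conditional lower bounds for sparse graphs appear in~\cite{DV22}.

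\section{Technical Overview}

As in~\cite{AAF26}, we refer to cliques as \emph{clusters}. The algorithm keeps an induced subgraph $H$ of the input, with $m$ edges, and repeats three steps:
\begin{enumerate}
\item Find a cluster $X$ in $H$.
\item Either detect an induced $4$-cycle, or certify that $H$ has none that meets $X$.
\item Delete $X$ from $H$.
\end{enumerate}
We will spend $O(n^{7/4})$ time per deleted vertex.

\subsection{Finding the Vertex in the Cluster}

For an edge $(v,u)$, let $D(v,u)$ be the set of $x\in X$ that extend it to an induced path $(v,u,x)$. Pick an arbitrary \emph{representative} from each nonempty such set.

\paragraph{Structural Insight: Laminar Neighborhoods.}
Unless $H$ has an induced $4$-cycle, any two sets $D(v,u)$ and $D(v,w)$ with the same vertex $v$ are disjoint or nested. In particular, each $v$ has only $O(|X|)$ distinct sets, which makes the property cheap to verify.

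\paragraph{Algorithmic Implications.}
The vertices of $X$ that complete an induced path $(u,v,w)$ to an induced $4$-cycle form the set $D(v,u)\cap D(v,w)$. If this intersection is nonempty, it equals one of the two sets, so it contains one of the two representatives. Thus we need to examine only one path $(v,u,x)$ per ordered edge $(v,u)$, however large $X$ is.

\subsection{Finding the Fourth Vertex}

For each of these $O(m)$ paths, it remains to look for a fourth vertex $w$ among the common neighbors of $x$ and $v$. These common neighbors form a clique, or else we are done.

If $m<n^{7/4}$, we simply scan them. Should there be at least $2|X|$ of them, we switch to this larger cluster. The cost is $O(n+m)$ per deleted vertex.

If $m\ge n^{7/4}$, we can find a cluster $X$ of size about $m/n^{5/4}$, so we can afford $O(\sqrt n)$ time per path. Whenever a common neighborhood has $\sqrt n$ vertices that are not yet set aside, we set them aside as a \emph{helper} cluster. There are at most $\sqrt n$ helpers in total. By the same insight, each helper offers only two candidates for $w$, and at most $\sqrt n$ other candidates remain.

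\section{Preliminaries}\label{sec:prelim}

Two sets are \emph{comparable} if one contains the other. A family of sets is \emph{laminar} if any two members are disjoint or comparable. A laminar family of nonempty subsets of a $q$-element set has fewer than $2q$ members. Indeed, together with the singletons and the ground set, it forms a rooted tree with $q$ leaves in which every inner node has at least two children.

\subsubsection*{Graph Notation}

The input graph is $G=(V,E)$, with $n=|V|$. We work on the word RAM and keep an adjacency matrix and adjacency lists. The letter $H$ always denotes an induced subgraph of $G$, and $m$ its number of edges. We write $N(v)$ and $N[v]=N(v)\cup\{v\}$ for neighborhoods in $H$. For distinct non-adjacent vertices $x,v$ of $H$, let
\[
S(x,v)=N(x)\cap N(v).
\]
A \emph{cluster} is a nonempty clique. A vertex $x$ \emph{closes} an induced path $(u,v,w)$ if $(u,v,w,x)$ is an induced $4$-cycle, which can be tested in constant time. Whenever a subroutine detects an induced $4$-cycle, the whole algorithm stops and reports it.

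\begin{observation}[Common Neighborhoods]\label{obs:clique}
If $H$ has no induced $4$-cycle, then every set $S(x,v)$ is a clique.
\end{observation}
\begin{proof}
Two non-adjacent vertices $u,w\in S(x,v)$ would give the induced $4$-cycle $(u,v,w,x)$.
\end{proof}

\section{Detection on Clusters}\label{sec:cluster}

Fix a cluster $X$ in $H$. The \emph{trace} of a vertex $v$ is $T(v)=N[v]\cap X$, so vertices of $X$ have trace $X$. For $u\in N(v)$, define
\[
D(v,u)=T(u)\setminus T(v)=\{x\in X : (v,u,x)\text{ is an induced path}\}.
\]
Let $\D_v$ be the family of distinct nonempty sets $D(v,u)$ with $u\in N(v)$.

\subsection{Laminar Neighborhoods}

\begin{observation}[Laminarity]\label{obs:laminar}
If $H$ has no induced $4$-cycle, then (a) adjacent vertices have comparable traces, and (b) every family $\D_v$ is laminar.
\end{observation}
\begin{proof}
(a) Suppose $u,v$ are adjacent, $x\in T(u)\setminus T(v)$, and $y\in T(v)\setminus T(u)$. Neither trace is $X$, so $u,v\notin X$. Then $(x,u,v,y)$ is an induced $4$-cycle.

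(b) Suppose $u\neq w$ and $x\in D(v,u)\cap D(v,w)$. Then $u,w\in S(x,v)$, so $u$ and $w$ are adjacent by Observation~\ref{obs:clique}. By (a), their traces are comparable, and hence so are $D(v,u)$ and $D(v,w)$.
\end{proof}

\begin{definition}[Tables]
Suppose every $\D_v$ is laminar. A \emph{table} for $X$ in $H$ stores the members of each $\D_v$ as bit vectors. For each ordered edge $(v,u)$ with $D(v,u)\ne\emptyset$, it also stores a pointer to this member of $\D_v$ and an arbitrary \emph{representative} $r_X(v,u)\in D(v,u)$.
\end{definition}

\begin{lemma}[Table Construction]\label{lem:table}
Given $H$ and $X$, we can either detect an induced $4$-cycle, or verify that every $\D_v$ is laminar and build a table. The running time is both $O((n+m)|X|)$ and $O(m+n|X|^2)$.
\end{lemma}
\begin{proof}
Radix sort the vertices by nonincreasing trace size, making equal traces consecutive, and number the distinct traces. Rewrite all adjacency lists in this order. This takes $O(n|X|+m)$ time.

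Now process each vertex $v$. Give all elements of $X$ the same label. Group the neighbors $u$ of $v$ with $|T(u)|\ge|T(v)|$ by trace, and go through the groups in the sorted order. For a group with trace $T$, do the following.
\begin{enumerate}
\item Test that $T(v)\subseteq T$.
\item Test that all elements of $D=T\setminus T(v)$ have the same label, then give them one fresh label.
\item If $D\ne\emptyset$, record $D$ and one of its elements for all $u$ in the group.
\end{enumerate}
If a test fails, report an induced $4$-cycle.

\medskip\noindent\textbf{Correctness.}
If the first test fails, then $T$ and $T(v)$ are incomparable because $|T|\ge|T(v)|$. The report is then correct by Observation~\ref{obs:laminar}(a).

By induction, as long as the tests pass, two elements have the same label exactly when they lie in the same recorded sets. So the second test passes exactly when every earlier set contains $D$ or is disjoint from it. The earlier sets are at least as large as $D$, so this says precisely that adding $D$ keeps the family laminar. A report is therefore correct by Observation~\ref{obs:laminar}(b).

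Suppose all tests pass for all vertices. If $v$ skipped a neighbor $u$, then $|T(u)|<|T(v)|$, and the first test at $u$ verified that $T(u)\subseteq T(v)$. Thus $D(v,u)=\emptyset$, and the sets recorded for $v$ are exactly the members of $\D_v$.

\medskip\noindent\textbf{Running Time.}
Each group costs $O(|X|)$ time plus its size. The groups that pass at $v$ have distinct traces containing $T(v)$, so they give distinct sets $D$, and these form a laminar family. Hence we process at most $\min\{\deg(v),\,2|X|+1\}$ groups at $v$. Summing over $v$ gives both bounds.
\end{proof}

\begin{lemma}[Two Candidates]\label{lem:two}
Suppose we have a table for $X$ in $H$. If an induced path $(u,v,w)$ in $H$ is closed by some vertex of $X$, then it is closed by $r_X(v,u)$ or by $r_X(v,w)$.
\end{lemma}
\begin{proof}
The vertices of $X$ that close the path form the set $D(v,u)\cap D(v,w)$. This set is nonempty, so by laminarity it equals $D(v,u)$ or $D(v,w)$.
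\end{proof}

\subsection{Cycles Through a Cluster}

\begin{lemma}[Cluster Elimination]\label{lem:eliminate}
Suppose we are given
\begin{itemize}
\item a table for a cluster $X$ in $H$;
\item a possibly empty family $\W$ of clusters of $G$, each with a table in $G$ whose representatives are stored in an $n\times n$ array; and
\item for each vertex $v$ of $H$ and each $x\in X\setminus N[v]$, a list $L(x,v)$ of at most $\ell$ vertices, where $\ell\ge1$, such that
\[
S(x,v)\subseteq L(x,v)\cup\bigcup_{W\in\W}W .
\]
\end{itemize}
Then in $O(n+m(\ell+|\W|))$ time we can either find an induced $4$-cycle in $G$, or certify that no induced $4$-cycle of $H$ meets $X$.
\end{lemma}
\begin{proof}
Go over all ordered edges $(v,u)$ of $H$ with $D(v,u)\neq\emptyset$, and let $x=r_X(v,u)$. Test whether the induced path $(v,u,x)$ is closed by a vertex of $L(x,v)$, or by one of the representatives $r_W(u,v)$ and $r_W(u,x)$ with $W\in\W$, where these are defined. This takes the stated time, and every successful test exhibits an induced $4$-cycle in $G$.

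Suppose $H$ has an induced $4$-cycle $(u,v,w,x)$ with $x\in X$. By Lemma~\ref{lem:two} and the symmetry between $u$ and $w$, we may assume that $x=r_X(v,u)$. So we examine the path $(v,u,x)$, which is closed by $w\in S(x,v)$. If $w\in L(x,v)$, the test of $w$ succeeds. Otherwise $w$ lies in some $W\in\W$. Then Lemma~\ref{lem:two}, applied to $W$ in $G$, shows that $r_W(u,v)$ or $r_W(u,x)$ closes the path.
\end{proof}

\section{Cluster Extraction}\label{sec:extract}

We choose the cluster $X$ by one of two greedy rules, depending on the density of $H$.

\begin{lemma}[Extraction in Sparse Graphs]\label{lem:doubling}
Given $H$ with at least one vertex, we can either detect an induced $4$-cycle in $O((n+m)n)$ time, or find a cluster $X$ in $O((n+m)|X|)$ time. In the latter case we also obtain the sets $S(x,v)$ for all $x\in X$ and $v\notin N[x]$, and each has fewer than $2|X|$ vertices.
\end{lemma}
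\begin{proof}
Start with $X$ consisting of any one vertex. For each $x\in X$, compute all sets $S(x,v)$ in $O(n+m)$ time by scanning the adjacency lists of the neighbors of $x$. If all these sets have fewer than $2|X|$ vertices, stop. Otherwise, take $2|X|$ vertices from one of them and test in $O(|X|^2)$ time whether they form a clique. If not, report an induced $4$-cycle, by Observation~\ref{obs:clique}. If so, replace $X$ by this clique and repeat. An iteration takes $O((n+m)|X|)$ time and $|X|$ doubles, so the last iteration dominates.
\end{proof}

\begin{lemma}[Extraction in Dense Graphs]\label{lem:dense}
Given $H$ with $m\geq 1$ edges, in $O(n^4/m)$ time we can either detect an induced $4$-cycle or find a cluster with at least $m^2/(4n^3)$ vertices.
\end{lemma}
\begin{proof}
Let $d=m/n$ and $\Delta=d^2/(4n)=m^2/(4n^3)$. Working on a copy of $H$, repeatedly discard vertices of degree less than $d$. This discards fewer than $nd=m$ edges, so we are left with a nonempty set $Z$ such that $H[Z]$ has minimum degree at least $d$. Now repeat the following round.
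\begin{enumerate}
\item If $Z$ is a clique, return it. Otherwise, pick $v\in Z$ with $Z\setminus N[v]\ne\emptyset$.
\item If $|S(z,v)\cap Z|\ge\Delta$ for some $z\in Z\setminus N[v]$, then return $S(z,v)\cap Z$ if it is a clique. If it is not, report an induced $4$-cycle, by Observation~\ref{obs:clique}.
\item Otherwise, replace $Z$ by $Z\setminus N[v]$.
\end{enumerate}
Step 3 leaves $Z$ nonempty, and each remaining vertex loses fewer than $\Delta$ neighbors. So after at most $2n/d$ executions of step 3, the minimum degree of $H[Z]$ is still at least $d-(2n/d)\Delta=d/2$. If step 3 were executed $\lfloor 2n/d\rfloor+1$ times, each of these executions would remove more than $d/2$ vertices, which is more than $n$ in total. Hence it is executed at most $2n/d$ times, and a clique returned in step 1 has more than $d/2\ge\Delta$ vertices. The initial pruning and each of the $O(n/d)$ rounds take $O(n^2)$ time, for a total of $O(n^4/m)$.
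\end{proof}

\section{Induced 4-Cycle Detection}\label{sec:full}

\subsection{Sparse Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Start with $H=G$. While $H$ has a vertex, find a cluster $X$ by Lemma~\ref{lem:doubling} and build its table by Lemma~\ref{lem:table}. Apply Lemma~\ref{lem:eliminate} with $\W=\emptyset$, $L(x,v)=S(x,v)$, and $\ell=2|X|$, and then delete $X$ from $H$.

No deleted vertex lies on an induced $4$-cycle of the current graph, so if $H$ becomes empty then $G$ has no induced $4$-cycle. A round that deletes $X$ takes $O((n+m)|X|)$ time, and the deleted clusters are disjoint. A final round that detects a cycle takes $O((n+m)n)$ time. The total is $O(n(n+|E|))$.
\end{proof}

\subsection{Final Algorithm}

\begin{algorithm}[ht]
\caption{Induced 4-Cycle Detection}\label{alg:main}
\begin{algorithmic}[1]
\State Set $H\gets G$, $\W\gets\emptyset$, $R\gets V$, and $s\gets\lceil\sqrt n\,\rceil$.
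\While{$H$ has $m\ge n^{7/4}$ edges}\label{line:round}
  \State Find a cluster $X$ in $H$ of size exactly $q=\lceil m/(4n^{5/4})\rceil$, using Lemma~\ref{lem:dense}.\label{line:extract}
  \State Build a table for $X$ in $H$, using Lemma~\ref{lem:table}.\label{line:table}
  \For{each vertex $v$ of $H$}
    \While{$|S(x,v)\cap R|\ge s$ for some $x\in X\setminus N[v]$}\label{line:test}
      \State Let $W$ be $s$ vertices of this set. If $W$ is not a clique, report an induced $4$-cycle.\label{line:helper}
      \State Build a table for $W$ in $G$. Add $W$ to $\W$ and set $R\gets R\setminus W$.\label{line:helpertable}
    \EndWhile
    \State Store $L(x,v)\gets S(x,v)\cap R$ for all $x\in X\setminus N[v]$.\label{line:store}
  \EndFor
  \State Apply Lemma~\ref{lem:eliminate} with $\ell=s$, and then delete $X$ from $H$.\label{line:eliminate}
\EndWhile
\State Run the algorithm of Theorem~\ref{thm:sparse} on $H$ and return its answer.\label{line:sparse}
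\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run Algorithm~\ref{alg:main}. We call the members of $\W$ \emph{helpers}, and an iteration of the loop in line~\ref{line:round} a \emph{round}. Helpers are kept from one round to the next. Their tables refer to $G$, so deletions from $H$ do not affect them.

\medskip\noindent\textbf{Correctness.}
Line~\ref{line:extract} is possible because $m\ge n^{7/4}$ gives $m^2/(4n^3)\ge m/(4n^{5/4})$. A report in line~\ref{line:helper} is correct by Observation~\ref{obs:clique}. At all times, $R$ is the set of vertices outside the helpers. So a list stored in line~\ref{line:store} has fewer than $s$ vertices and, together with the helpers, covers $S(x,v)$. This remains true when more helpers are added. Thus Lemma~\ref{lem:eliminate} applies in line~\ref{line:eliminate}, and deleting $X$ destroys no induced $4$-cycle of $H$. If we reach line~\ref{line:sparse}, then $H$ has an induced $4$-cycle exactly when $G$ does.

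\medskip\noindent\textbf{Running Time.}
In every round we have
\begin{equation}\label{eq:q}
\sqrt n/4\le q\le n^{3/4}\qquad\text{and}\qquad m\le 4qn^{5/4}.
\end{equation}

First consider lines~\ref{line:test} and~\ref{line:store} for a fixed $v$. Using the table for $X$, place each $u\in N(v)\cap R$ with $D(v,u)\ne\emptyset$ in a bucket indexed by $D(v,u)\in\D_v$. There are fewer than $2q$ buckets. For $x\in X\setminus N[v]$, the set $S(x,v)\cap R$ is the disjoint union of the buckets whose index contains $x$. So we get the sizes of all these sets in $O(n+q^2)$ time, and we can write down up to $s$ vertices from each in $O(q^2+qs)$ further time. By~\eqref{eq:q}, each execution of line~\ref{line:test} or~\ref{line:store} therefore takes $O(q^2)$ time.

The helpers are disjoint and have size $s$, so at most $\sqrt n$ are ever created. We charge each helper for its clique test, for its table and array of representatives, and for one execution of line~\ref{line:test}. By Lemma~\ref{lem:table}, this is $O(n^2+ns^2+q^2)=O(n^2)$ per helper, and $O(n^{5/2})$ overall.

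The rest of a round takes $O(n^4/m)=O(n^{9/4})$ time in line~\ref{line:extract}, $O(m+nq^2)$ in line~\ref{line:table}, $O(nq^2)$ in lines~\ref{line:test} and~\ref{line:store}, and $O(m\sqrt n)$ in line~\ref{line:eliminate}. By~\eqref{eq:q}, the sum is
\[
O\bigl(n^{9/4}+nq^2+m\sqrt n\bigr)=O\bigl(q\cdot n^{7/4}\bigr).
\]
Every round except possibly the last deletes $q$ vertices, so all rounds together take $O(n^{11/4})$ time. Finally, line~\ref{line:sparse} runs on a graph with fewer than $n^{7/4}$ edges, and so it also takes $O(n^{11/4})$ time.
\end{proof}

\section{Conclusion}

We have shown that one laminarity property, together with two greedy rules for finding cliques, gives a deterministic, combinatorial $O(n^{11/4})$-time algorithm for induced $4$-cycle detection. Whether quadratic time is possible, as asked in~\cite{AAF26}, remains open. Our two regimes meet at $m\approx n^{7/4}$. There the algorithm examines up to $n^{9/4}$ paths in total and tries about $\sqrt n$ candidates for each, so sharing work between these paths is a natural next step.

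\begin{problem}
Is there a combinatorial algorithm that detects induced $4$-cycles in $O(n^{5/2})$ time?
\end{problem}

\begin{thebibliography}{VWWY15}

\bibitem[AAF26]{AAF26}
A.~Abboud, S.~Akmal, and N.~Fischer.
A truly subcubic combinatorial algorithm for induced 4-cycle detection.
In \emph{Proc.\ SODA}, 2026. arXiv:2507.18845.

\bibitem[CPS85]{CPS85}
D.~G. Corneil, Y.~Perl, and L.~K. Stewart.
A linear recognition algorithm for cographs.
\emph{SIAM J.\ Comput.}, 14(4):926--934, 1985.

\bibitem[DV22]{DV22}
M.~Dalirrooyfard and V.~Vassilevska Williams.
Induced cycles and paths are harder than you think.
In \emph{Proc.\ FOCS}, pages 531--542, 2022.

\bibitem[EHSS11]{EHSS11}
E.~M. Eschen, C.~T. Ho\`ang, J.~P. Spinrad, and R.~Sritharan.
On graphs without a $C_4$ or a diamond.
\emph{Discrete Appl.\ Math.}, 159(7):581--587, 2011.

\bibitem[GHS02]{GHS02}
A.~Gy\'arf\'as, A.~Hubenko, and J.~Solymosi.
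Large cliques in $C_4$-free graphs.
\emph{Combinatorica}, 22(2):269--274, 2002.

\bibitem[GS15]{GS15}
A.~Gy\'arf\'as and G.~N. S\'ark\"ozy.
Cliques in $C_4$-free graphs of large minimum degree.
arXiv:1509.05857, 2015.

\bibitem[Hol19]{Hol19}
A.~F. Holmsen.
Large cliques in hypergraphs with forbidden substructures.
arXiv:1903.00245, 2019.

\bibitem[VW18]{VW18}
V.~Vassilevska Williams and R.~R. Williams.
Subcubic equivalences between path, matrix, and triangle problems.
\emph{J.\ ACM}, 65(5):1--38, 2018.

\bibitem[VWWY15]{VWWY15}
V.~Vassilevska Williams, J.~R. Wang, R.~Williams, and H.~Yu.
Finding four-node subgraphs in triangle time.
In \emph{Proc.\ SODA}, 2015.

\end{thebibliography}

\end{document}
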